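\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\title{Closed trails and spectral rigidity of $SU(2)$ connections on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom

\begin{abstract}
Cheng classified the finite connected graphs on which every $SU(2)$
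connection is determined, up to gauge, by its simple-cycle traces or by its
Laplacian spectra at all positive edge weights. We give a short proof of
the full classification. A single induction, using Menger's theorem and the
basic trace relation, shows that on a cyclically three-edge-connected graph
every Wilson trace is an integer polynomial in the Wilson traces of closed
trails. The argument needs neither a generation theorem for cubic graphs nor
a separate treatment of degenerate connections.
\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite connected simple graph with fixed labels.
A connection $U$ consists of matrices $U_{xy}\in SU(2)$, one for each ordered
pair of adjacent vertices, such that $U_{yx}=U_{xy}^{-1}$. Connections $U$
and $U'$ are gauge equivalent if $U'_{xy}=g_xU_{xy}g_y^{-1}$ on all edges
for some $(g_x)\in SU(2)^V$. Positive edge weights $w$ define a Hermitian
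operator on $(\C^2)^V$, the connection Laplacian
\[
 (L_w(U)f)(x)=\sum_{y:\,xy\in E}w_{xy}\bigl(f(x)-U_{xy}f(y)\bigr).
\]
For a walk $W=x_0x_1\cdots x_k$ put
$U(W)=U_{x_0x_1}\cdots U_{x_{k-1}x_k}$. Write $\tau(Q)=\frac12\tr Q$ for a
$2\times2$ matrix $Q$. The Wilson trace of a closed walk $W$ is the function
$\tau_W(U)=\tau(U(W))$. A trail is a walk that traverses no edge more than
once, regardless of direction. Paths and cycles are always vertex-simple.
Walks, trails and paths may have length zero.

The Wilson traces and the spectra of the operators $L_w(U)$ are gauge
invariant. The traces of all closed walks form a complete set of invariants
\cite{Sengupta,Levy}. Cheng \cite{Cheng} showed that the spectra, recorded
as a function of $w$, carry the same information as the traces of the cycles
alone, and he found the graphs on which this smaller set is still complete.
Our purpose is to give a simpler proof of his result.

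\subsection{Graphs with unique recovery}
By a cyclic block we mean a maximal two-connected subgraph. A theta graph is
a subdivision of the multigraph with two vertices and three parallel edges.
A three-connected graph has at least four vertices and cannot be
disconnected by removing two or fewer of them.

\begin{theorem}[Cheng {\cite[Theorem 1.1]{Cheng}}]\label{thm:main}
The following conditions on a finite connected labelled simple graph $G$
are equivalent.
\begin{enumerate}
\item Two connections with the same Wilson trace on every cycle are always
gauge equivalent.
\item Two connections whose Laplacians have the same spectrum, with
multiplicities, at every $w\in(0,\infty)^E$ are always gauge equivalent.
\item Either $G$ is a tree, or $G$ has a unique cyclic block and this block
is a cycle, a theta graph, or a subdivision of a simple three-connected
cubic graph.
\end{enumerate}
\end{theorem}

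The main work is to prove (1) for three-connected cubic graphs. The proof in
\cite[Section 3]{Cheng} starts from coordinate calculations on $K_4$ and the
prism. It then shows that (1) survives Whitehead moves and triangle
expansions, the latter through an analysis of the possible stabilizers of a
connection. A generation theorem and an edge-sliding argument reach all the
remaining graphs. We keep the graph fixed and induct on a closed walk
instead. Each step is an identity between traces, so it holds at every
connection.

\subsection{Reduction to closed trails}
Call $G$ \emph{cyclically three-edge-connected} if at least three edges leave
every set $S\subset V$ for which both $S$ and $V\setminus S$ contain the
vertex set of a cycle. The condition is vacuous when $G$ has no two
vertex-disjoint cycles.

\begin{theorem}\label{thm:trails}
If $G$ is cyclically three-edge-connected, then the Wilson trace of every
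closed walk is a polynomial, with integer coefficients, in the Wilson traces
of closed trails.
\end{theorem}

There is no hypothesis on vertex degrees. The graphs in condition (3) are
cyclically three-edge-connected and their nontrivial closed trails are
cycles, so Theorem~\ref{thm:trails} yields (1) for all of them together.

The number three arises as follows. The only walk that resists the usual
trace reduction is a dumbbell $XeYe^{-1}$, formed by two closed walks $X,Y$
and an edge $e$ between them. Any path from $X$ to $Y$ gives a dumbbell of
its own. For two edge-disjoint paths, the \emph{sum} of the two dumbbell
traces can be expressed through walks with fewer repeated edges. Three paths
give three pairwise sums, and these determine the summands.

Removing repeated letters from a trace goes back to Vogt \cite{Vogt} and
Fricke. For words in a free group, that is, for a bouquet of loops, the
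analogue of Theorem~\ref{thm:trails} is classical
\cite{Horowitz,Goldman}. In gauge theory the same relations are known as
Mandelstam constraints \cite{Loll,Watson}. We take two ideas from
\cite{Cheng}. One is to complete a dumbbell by two further paths using
Menger's theorem, which is done there for a pair of disjoint cycles in a
cubic graph \cite[Lemma 3.3]{Cheng}. The other is to obtain counterexamples
by changing the sign of one quaternion unit. What we add is that
edge-disjoint paths suffice and that $X,Y$ may be arbitrary closed walks.
This lets the dumbbell step carry the entire induction.

Section~\ref{sec:data} treats the spectral data and the trace identities,
and Section~\ref{sec:proof} proves both theorems. Beyond elementary linear
algebra and graph theory, we use only the theorems of Menger and
Skolem--Noether, each stated where it is applied.

\section{Spectral data and trace identities}\label{sec:data}
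The real span of $SU(2)$ is the quaternion algebra $\HH$. Its Euclidean inner
product is $\tau(PQ^*)$ and its unit sphere is $SU(2)$. We write
$I,\qi,\qj,\qk$ for the standard basis; $\tau$ vanishes on $\qi,\qj,\qk$.
On $\HH$ the function $\tau$ is real, and
\begin{equation}\label{eq:real}
 Q+Q^*=2\tau(Q)I.
\end{equation}
Juxtaposition of walks denotes concatenation, and $W^{-1}$ is the reverse of
$W$. Thus $U(XY)=U(X)U(Y)$ and $U(W^{-1})=U(W)^{-1}$. A Wilson trace is
unchanged by reversal, by a cyclic shift, and by cancelling a segment
$PP^{-1}$. The holonomy in \cite{Cheng} is our $U(W^{-1})$, so the two
conventions give the same traces.

The first statement is \cite[Proposition 2.1]{Cheng}. In place of the
quaternionic determinant expansion \cite{Kenyon} used there, we use a
Schur complement form of the path-sum expansion of an inverse matrix; compare
\cite[Theorem 3.2]{GiscardThwaiteJaksch}.

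\begin{proposition}\label{prop:spectra}
Two connections have the same Laplacian spectrum at every positive $w$ if and
only if they have the same Wilson trace on every cycle.
\end{proposition}
\begin{proof}
Let $C$ be a cycle of length $\ell$. The spectra determine $\Tr L_w(U)^\ell$
for positive $w$, hence as a polynomial in $w$. Expand this trace over closed
sequences of $\ell$ steps. A step at $x$ selects an edge $xy$ and either
stays at $x$, with factor $w_{xy}I$, or moves to $y$, with factor
$-w_{xy}U_{xy}$. The monomial $\prod_{e\in C}w_e$ comes from the sequences
that select each edge of $C$ once. The moves of such a sequence form a closed
trail in $C$. There is at least one move, since no vertex meets every edge
of $C$, so this trail goes once around $C$. There are $2\ell$ such sequences,
and the coefficient is $(-1)^\ell4\ell\,\tau_C(U)$. Thus the spectra
determine $\tau_C(U)$.

Conversely, fix positive $w$ and $t>0$. The matrix $M=t+L_w(U)$ is positive
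definite, since the quadratic form of $L_w(U)$ is
$\sum_{xy\in E}w_{xy}|f(x)-U_{xy}f(y)|^2$. For $S\subset V$, let $M_S$ be its
principal block submatrix on $S$. Call a real-valued function of $U$
\emph{known} if it depends only on the cycle traces. We show by induction on
$|S|$ that $\det M_S$ is known and that
\begin{equation}\label{eq:paths}
 (M_S^{-1})_{xz}=\sum_Pc_{S,P}\,U(P)\qquad(x,z\in S)
\end{equation}
with known $c_{S,P}$, where $P$ runs over the paths from $x$ to $z$ inside
$S$. For the empty set the determinant is one. Given any $x\in S$, put
$T=S\setminus\{x\}$ and form the Schur complement
\[
 \sigma=M_{xx}-\sum_{y,z\in T}M_{xy}(M_T^{-1})_{yz}M_{zx}.
\]
By \eqref{eq:paths} for $T$, this is a linear combination, with known
coefficients, of $I$ and of matrices $U(C)$ for cycles $C$ through $x$.
Hence $\sigma\in\HH$ and $s=\tau(\sigma)$ is known. As $\sigma$ is Hermitian,
\eqref{eq:real} gives $\sigma=sI$. Block elimination now gives
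$\det M_S=s^2\det M_T$, so $s\ne0$, and
\[
 (M_S^{-1})_{xx}=s^{-1}I,\qquad
 (M_S^{-1})_{xz}=-s^{-1}\sum_{y\in T}M_{xy}(M_T^{-1})_{yz}\quad(z\in T).
\]
These blocks have the form \eqref{eq:paths}, which completes the induction.
In particular $\det(t+L_w(U))$ is known for every $t>0$, and it determines
the spectrum.
\end{proof}

\subsection{Traces of closed walks}
We recall the standard proof that closed walks give complete invariants.

\begin{lemma}\label{lem:walks}
If $\tau_W(U)=\tau_W(U')$ for every closed walk $W$, then $U$ and $U'$ are
gauge equivalent.
\end{lemma}
\begin{proof}
Fix a vertex $o$. For closed walks $X,Y$ at $o$, the inner product of $U(X)$
and $U(Y)$ is $\tau_{XY^{-1}}(U)$, and likewise for $U'$. So
$U(X)\mapsto U'(X)$ extends to a well-defined linear isometry on the real
span of the $U(X)$. This span is a unital subalgebra of $\HH$, hence a
division algebra, and the isometry is multiplicative. By the Skolem--Noether
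theorem \cite[Section 12.6]{Pierce}, every embedding of a division subalgebra
of $\HH$ into $\HH$ is conjugation by a nonzero quaternion $g$. Scale $g$ to
lie in $SU(2)$. Choose a walk $P_x$ from $o$ to each vertex $x$, and set
$g_x=U'(P_x)^{-1}gU(P_x)$. For the walk $X=P_x\,(xy)\,P_y^{-1}$, the equation
$U'(X)=gU(X)g^{-1}$ reads $U'_{xy}=g_xU_{xy}g_y^{-1}$.
\end{proof}

For $P,Q\in SU(2)$, multiplying \eqref{eq:real} by $P$ and taking traces
gives the basic relation
\begin{equation}\label{eq:basic}
 \tau(PQ)+\tau(PQ^{-1})=2\tau(P)\tau(Q).
\end{equation}
We need one consequence of it, for which we claim no novelty.

\begin{lemma}\label{lem:four}
For $A,B,C,D\in SU(2)$,
\[
 \tau(ABCD)+\tau(BADC)
 =2\bigl[\tau(AB)\tau(CD)+\tau(AD)\tau(CB)-\tau(AC^{-1})\tau(BD^{-1})\bigr].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic},
\begin{align*}
 2\tau(AB)\tau(CD)&=\tau(ABCD)+\tau(ABD^{-1}C^{-1}),\\
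 2\tau(AD)\tau(CB)&=\tau(ADCB)+\tau(ADB^{-1}C^{-1}),\\
 2\tau(C^{-1}A)\tau(BD^{-1})&=\tau(C^{-1}ABD^{-1})+\tau(C^{-1}ADB^{-1}).
\end{align*}
Subtract the third line from the sum of the first two, and use cyclic
invariance of the trace.
\end{proof}

\section{Proof of rigidity}\label{sec:proof}
We first prove Theorem~\ref{thm:trails}, which supplies the positive half of
the classification. We then describe one obstruction, supported on three
edges, that rules out every other graph.

\subsection{Removing a repeated edge}
We use the edge form of Menger's theorem \cite[Section 3.3]{Diestel}: if
$S_1,S_2$ are disjoint nonempty vertex sets in a finite graph, and at least
$k$ edges leave every vertex set that contains $S_1$ and misses $S_2$, then
there are $k$ edge-disjoint paths from $S_1$ to $S_2$.

\begin{proof}[Proof of Theorem~\ref{thm:trails}]
Let $R$ be the ring of functions of $U$ generated over $\Z$ by the Wilson
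traces of closed trails. An edge is \emph{repeated} in a walk if it is
traversed at least twice, in any directions. Suppose that $\tau_W\notin R$
for some closed walk $W$. Choose $W$ with the fewest distinct repeated edges
and, subject to this, of least length. No cyclic shift of $W$ contains an
edge immediately followed by its reverse, since such a pair could be
cancelled. As $W$ is not a trail, it has a repeated edge $e$.

\emph{Case 1: two traversals of $e$ have the same direction.}
After a cyclic shift, $W=eXeY$. By \eqref{eq:basic},
\[
 \tau_W=2\tau_{eX}\tau_{eY}-\tau_{XY^{-1}}.
\]
The three closed walks on the right are shorter than $W$, and each of their
repeated edges is repeated in $W$. Their traces lie in $R$ by minimality, a
contradiction.

\emph{Case 2: $e$ is traversed exactly once in each direction.}
After a cyclic shift, $W=XeYe^{-1}$, where $X$ and $Y$ are closed walks in
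$G-e$. Both are nontrivial and have no backtracking, so each contains a
cycle.

We claim that $G-e$ has two edge-disjoint paths $P_1,P_2$ from $V(X)$ to
$V(Y)$ that use no edge of $X$ or $Y$. If $X$ and $Y$ share a vertex, take
both to be the path of length zero at that vertex. Otherwise, every vertex
set containing $V(X)$ and missing $V(Y)$ is left by at least three edges of
$G$, hence by at least two edges of $G-e$. Menger's theorem gives two
edge-disjoint paths. Shorten each until it meets $V(X)$ only in its first
vertex and $V(Y)$ only in its last. It then has no edge of $X$ or $Y$, which
proves the claim.

Put $P_0=e$; see Figure~\ref{fig:links}. For $r=0,1,2$, fix a cyclic shift
$X_r$ of $X$ based at the first vertex of $P_r$, and a cyclic shift $Y_r$ of
$Y$ based at its last vertex, with $X_0=X$ and $Y_0=Y$. Define three dumbbells
\[
 W_r=X_rP_rY_rP_r^{-1},\qquad\text{so that }W_0=W.
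\]
Let $r<s$. Since $X_s$ and $Y_s$ are cyclic shifts of $X_r$ and $Y_r$, there
are walks $A,B,A',B'$, possibly of length zero, with
\[
 X_r=AB,\qquad X_s=BA,\qquad Y_r=A'B',\qquad Y_s=B'A'.
\]
Set $C=P_rA'P_s^{-1}$ and $D=P_sB'P_r^{-1}$. After cancellation, $ABCD$ is
$W_r$, $BADC$ is $W_s$, and $CD$ is $P_rY_rP_r^{-1}$. Lemma~\ref{lem:four}
therefore gives
\begin{equation}\label{eq:pair}
 \tau_{W_r}+\tau_{W_s}=2\rho_{rs},\qquad
 \rho_{rs}=\tau_X\tau_Y+\tau_{AD}\tau_{CB}-\tau_{AC^{-1}}\tau_{BD^{-1}}.
\end{equation}
Up to cyclic shifts, the six closed walks occurring in $\rho_{rs}$ are
\[
 AB,\quad A'B',\quad AP_sB'P_r^{-1},\quad P_rA'P_s^{-1}B,\quad
 AP_s(A')^{-1}P_r^{-1},\quad BP_r(B')^{-1}P_s^{-1}.
\]
Each uses each of the pieces $A,B,A',B',P_r,P_s$ at most once. The paths
$P_r,P_s$ share no edge with each other or with $X$ or $Y$. Hence an edge
repeated in one of the six walks is traversed at least twice by $X$ and $Y$
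together. Such an edge is repeated in $W$ and is different from $e$. All six
walks thus have fewer repeated edges than $W$, and $\rho_{rs}\in R$. The
three equations \eqref{eq:pair} now give
\[
 \tau_W=\rho_{01}+\rho_{02}-\rho_{12}\in R,
\]
again a contradiction.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,line width=.65pt,
  dot/.style={circle,fill=black,inner sep=1.6pt,outer sep=0pt}]
  \draw (0,0) circle (1);
  \draw (5,0) circle (1);
  \node at (0,0) {$X$};
  \node at (5,0) {$Y$};
  \node[dot] (x0) at (1,0) {};
  \node[dot] (y0) at (4,0) {};
  \node[dot] (x1) at (.5,.866) {};
  \node[dot] (y1) at (4.5,.866) {};
  \node[dot] (x2) at (.5,-.866) {};
  \node[dot] (y2) at (4.5,-.866) {};
  \draw[line width=1.2pt] (x0)--node[above] {$P_0=e$}(y0);
  \draw[dashed] (x1) to[bend left=15] node[above] {$P_1$} (y1);
  \draw[dashed] (x2) to[bend right=15] node[below] {$P_2$} (y2);
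\end{tikzpicture}
\caption{The three paths in Case 2. Each pair of them gives one equation
\eqref{eq:pair}. The walks $X,Y$ may overlap themselves and each other, the
paths may share vertices, and $P_1,P_2$ may have length zero.}
\label{fig:links}
\end{figure}

\subsection{A three-edge obstruction and the classification}
The following is a variant of the reflection example in
\cite[Section 3.3]{Cheng}.

\begin{lemma}\label{lem:three}
Suppose that $G$ satisfies condition \textup{(1)} of Theorem~\ref{thm:main}.
If a closed walk traverses each of three distinct edges exactly once, then
some cycle contains all three.
\end{lemma}
\begin{proof}
Orient the three edges. Let $U$ take the values $\qi,\qj,\qk$ on them, let
$U'$ take the values $\qi,\qj,-\qk$, and let both be $I$ on all other edges.
Along the given walk, one connection has product $I$ and the other has
product $-I$. So $U$ and $U'$ are not gauge equivalent, and by (1) their
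traces differ on some cycle. A cycle containing none of the three edges has
Wilson trace $1$ for both connections. A cycle containing one or two of them
has product in $\{\pm\qi,\pm\qj,\pm\qk\}$, hence Wilson trace $0$, for both.
The distinguishing cycle must contain all three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:spectra}.

\emph{Necessity.} Assume (1), and suppose that $G$ is not a tree. If $C,D$
are edge-disjoint cycles and $P$ is a shortest path from $C$ to $D$, the
closed walk $CPDP^{-1}$ traverses every edge of $C$ and $D$ exactly once.
By Lemma~\ref{lem:three},
\begin{equation}\label{eq:star}
 \text{any two edges of $C$ and any one edge of $D$ lie on a common cycle.}
\end{equation}
Distinct blocks share no edge, and each cycle lies in a single block. Hence
$G$ has only one cyclic block $B$.

Suppose that a vertex $v$ has four neighbors $y_1,\dots,y_4$ in $B$. Since
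$B-v$ is connected, there is a closed walk
$v\,y_1\cdots y_2\,v\,y_3\cdots y_4\,v$ whose dotted parts avoid $v$.
Lemma~\ref{lem:three} then gives a cycle containing $vy_1,vy_2,vy_3$, which
is impossible. So all degrees in $B$ are two or three. If $B$ is not a cycle,
it is a subdivision of a connected cubic multigraph $K$. Because $B$ has no
cut vertex, $K$ has no loop and $K-a$ is connected for every vertex $a$.
Counting a pair of parallel edges as a cycle, the cycles of $K$ correspond
to those of $B$, so \eqref{eq:star} holds in $K$.

We claim that at least three edges leave every nonempty proper subset $S$ of
$V(K)$. Suppose that at most two do. Let $h$ be one of them, with endpoint
$a\in S$, and let $e,f$ be the other edges at $a$. As $K-a$ is connected, some
cycle $C$ contains $e$ and $f$. Every cycle through $e$ and $f$ omits $h$ and
crosses the cut an even number of times, so it stays inside $S$. The same
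argument at the other end of $h$ gives a cycle $D$ outside $S$. No cycle
contains $e$, $f$ and an edge of $D$, contrary to \eqref{eq:star}.

It remains to make the standard passage from edge connectivity to vertex
connectivity. If $K$ has two vertices, $B$ is a theta graph. Otherwise $K$
has at least four, and it is simple, since at most two edges would leave the
pair of endpoints of two parallel edges. Suppose that deleting a set $Z$ of at
most two vertices splits the rest into nonempty sets $S,S'$ with no edge
between them. By the claim, each of $S,S'$ sends at least three edges to $Z$,
which can receive at most $3|Z|$. So $|Z|=2$, exactly three edges leave $S$,
and some $z\in Z$ receives at least two of them. At most two edges then leave
$S\cup\{z\}$, contradicting the claim. Thus $K$ is three-connected, and (3)
holds.

\emph{Sufficiency.} Assume (3). If $G$ is a tree, or its cyclic block is a
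cycle or a theta graph, then $G$ has no two vertex-disjoint cycles. Otherwise
the block is a subdivision of a three-connected cubic graph $K$. Every cycle
contains a vertex of $K$, and deleting at most two edges cannot separate two
vertices of $K$, because a three-connected graph is three-edge-connected. In
all cases $G$ is cyclically three-edge-connected.

A nontrivial closed trail is an edge-disjoint union of cycles, so it lies in
the cyclic block. Degrees in that block are at most three, so the trail
cannot pass through a vertex twice and is itself a cycle. By
Theorem~\ref{thm:trails}, every Wilson trace is therefore an integer
polynomial in the cycle traces. Lemma~\ref{lem:walks} gives (1).
\end{proof}

The proof passes through two further descriptions of the same graphs.

\begin{corollary}\label{cor:more}
The conditions of Theorem~\ref{thm:main} are also equivalent to each of the
following.
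\begin{enumerate}
\setcounter{enumi}{3}
\item The Wilson trace of every closed walk is an integer polynomial in the
Wilson traces of the cycles.
\item Any three edges that some closed walk traverses exactly once each lie
on a common cycle.
\end{enumerate}
\end{corollary}
\begin{proof}
We have shown
$(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(5)\Rightarrow(3)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:trails} uses only \eqref{eq:basic}, cyclic
invariance and $\tau(I)=1$. The same polynomials therefore serve for
$SL(2,\C)$ connections. Condition (5) links the classification to the older
problem of finding a cycle through prescribed edges
\cite{Lovasz,AldredHoltonThomassen}; no result on that problem was used.
\end{remark}

\section{Further questions}
Theorem~\ref{thm:trails} and Lemma~\ref{lem:walks} give a sufficient
condition for closed trails to separate gauge classes on graphs of arbitrary
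degree. We have not determined all graphs with this property. The induction
may also lengthen a walk while removing a repeated edge, and we have not
sought the least possible degrees of the resulting polynomials.

\end{document}
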